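\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\CB}{\mathcal{CB}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\MIN}{MIN}
\DeclareMathOperator{\MAX}{MAX}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Np}{\mathcal{N}^p_o}
\newcommand{\nup}{\nu^p_o}
\newcommand{\K}{\mathbf{K}}
\newcommand{\B}{\mathbf{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Right $p$-nuclearity in the bidual]{Complete right $p$-nuclearity in the bidual without local reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the theorem of Ch\'avez-Dom\'inguez, Dimant and Galicer by which a map $V\to W$ that is completely right $p$-nuclear into $W''$ is already so into $W$, with the same norm. Of their four hypotheses the proof uses only the approximation property of $V'$. Local reflexivity can therefore also be removed from their results on operator $p$-compactness in the bidual.
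\end{abstract}

\maketitle

\section{Introduction}

Grothendieck \cite{Gro} showed that an operator $X\to Y$ between Banach spaces which is nuclear into $Y''$ is nuclear into $Y$, provided that $X'$ has the approximation property. Figiel and Johnson \cite{FJ} showed that this can fail without the proviso. Reinov \cite[Thms. 1 and 2]{Rei} extended the positive result to right $p$-nuclear operators, and the negative one to every $p\ne2$. The question is closely tied to the $p$-compact sets of Sinha and Karn \cite{SK}. A set which is relatively $p$-compact in the bidual is so in the original space \cite{DPS,GLT}, and Pietsch \cite{Pie} derived this from a result of Grothendieck's type.

For operator spaces, Ch\'avez-Dom\'inguez, Dimant and Galicer introduced the ideal $(\Np,\nup)$ of completely right $p$-nuclear mappings in \cite{CDG19}, together with operator $p$-compact mappings and matrix sets. Their study of the bidual in \cite{CDG} rests on one theorem \cite[Thm. 7.13]{CDG}. It says that for $1\le p\le\infty$ and $T\in\CB(V,W)$,
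\begin{equation}\label{eqn-main}
\iota_WT\in\Np(V,W'')\quad\Longrightarrow\quad T\in\Np(V,W)\ \text{ and }\ \nup(T)=\nup(\iota_WT),
\end{equation}
under four hypotheses: $V'$ has the completely metric approximation property, $V$ is strongly locally reflexive, $V'$ is locally reflexive, and $W$ is locally reflexive. Their proof follows Pietsch and, like Reinov's, is by contradiction. A Hahn--Banach functional is turned into a map $W''\to V''$, and a trace is computed in two ways. This takes ten preparatory statements, as well as the duality theory of completely integral maps.

We prove \eqref{eqn-main} directly, assuming only that $V'$ has the completely bounded approximation property (Theorem \ref{thm-main}). Write $\iota_WT=UR_0$, with $U$ completely right $p$-nuclear and $R_0$ a limit of finite-rank maps. The approximation property lets us choose these finite-rank maps with values in the closure of the range of $R_0$, which $U$ sends into $W$. This reduces the problem to finite-dimensional domains. There Goldstine's theorem can take the place of local reflexivity, because a map $\Sch_1^n\to W''$ is just an element of $M_n(W)''$.

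The ingredients have precedents. Lemma \ref{lemma-splitting} is a standard device, also used in \cite[Rem. 3.13]{CDG}. Lemma \ref{lemma-finite} is due to Effros, Junge and Ruan when $p=1$ \cite[Lem. 3.3]{EJR}. For locally reflexive $W$ it is \cite[Lem. 7.6]{CDG}, and we keep the weak closure argument used there, which goes back to \cite[Lem. 12.2.7]{ER}. Lemma \ref{lemma-range} is the usual passage from an approximation property to a slice map property (cf. \cite[Sec. 11.3]{ER}). What we add is the use of Goldstine's theorem in Lemma \ref{lemma-finite} and the reduction that replaces the trace argument. No result of \cite{CDG} is assumed.

Section \ref{sec-prelim} fixes notation and lists the background we use. Section \ref{sec-regularity} contains the whole proof of the theorem. In Section \ref{sec-compact} we recover the applications made in \cite{CDG} to operator $p$-compactness, now without local reflexivity.

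\section{Notation and preliminaries}\label{sec-prelim}

Our general references are \cite{ER,Pis03}, and our notation is that of \cite{CDG}. All operator spaces are complete, $V'$ is the dual of $V$, and $\iota_V:V\to V''$ is the canonical complete isometry. Throughout, $1\le p\le\infty$ and $1/p+1/p'=1$.

A map is called \emph{approximable} if it is a limit in $\cb$-norm of finite-rank maps. An operator space has the \emph{completely bounded approximation property} (CBAP) if its identity is the pointwise limit of a net of finite-rank maps with uniformly bounded $\cb$-norms. When the bound is $1$, this is the \emph{completely metric approximation property} (CMAP).

The Schatten classes $\Sch_q$ and $\Sch_q^n$ carry Pisier's operator space structures \cite{Pis98}, with duality pairing $\tr(x^ty)$. In particular, $\Sch_\infty$ is the space of compact operators on $\ell_2$. We write $E_{ij}$ for the matrix units and $M(a,b)$ for the map $x\mapsto axb$.

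A map $T:V\to W$ is \emph{completely right $p$-nuclear} if it factors as
\[
V\xrightarrow{\ R\ }\Sch_{p'}\xrightarrow{\ M(a,b)\ }\Sch_1\xrightarrow{\ S\ }W
\]
with $a,b\in\Sch_{2p}$ and $R,S$ completely bounded. Its norm $\nup(T)$ is the infimum of $\n{S}_{\cb}\n{a}_{2p}\n{b}_{2p}\n{R}_{\cb}$ over these factorizations.

We use three standard facts.
\begin{enumerate}[(F1)]
\item The space $\Np(V,W)$ of these maps is a Banach space. It contains the finite-rank maps, and
\[
\n{T}_{\cb}\le\nup(T),\qquad \nup(v'\otimes w)=\n{v'}\n{w},\qquad \nup(BTA)\le\n{B}_{\cb}\nup(T)\n{A}_{\cb}.
\]
See \cite[Def. 2.1, Prop. 2.2 and Thm. 2.8]{CDG19}.

\item The assignment $S\mapsto(SE_{ij})_{i,j}$ is an isometry of $\CB(\Sch_1^n,W)$ onto $M_n(W)$. Also $M_n(W)''=M_n(W'')$ isometrically for every operator space $W$, and weak$^*$ convergence in this space is entrywise \cite[Thm. 1.4.11]{BLM}.

\item For $k,l\in\mathcal B(\ell_2)$ and $1\le q\le\infty$, the map $M(k,l):\Sch_q\to\Sch_q$ has $\cb$-norm at most $\n{k}\n{l}$. This is clear for $q=\infty$, and follows by duality and interpolation for the other values. If $k$ and $l$ are compact, approximating them by finite-rank operators then shows that $M(k,l)$ is approximable.
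\end{enumerate}

\section{Regularity for completely right $p$-nuclear mappings}\label{sec-regularity}

We need three lemmas. The first will make the initial map of a factorization approximable.

\begin{lemma}\label{lemma-splitting}
Let $a,b\in\Sch_{2p}$ and $\varepsilon>0$. There are compact contractions $k,l$ and $a_1,b_1\in\Sch_{2p}$ such that $M(a,b)=M(a_1,b_1)M(k,l)$, $\n{a_1}_{2p}\le\n{a}_{2p}+\varepsilon$ and $\n{b_1}_{2p}\le\n{b}_{2p}+\varepsilon$.
\end{lemma}

\begin{proof}
Let $a=\sum_js_j\langle\cdot,e_j\rangle f_j$ be a singular value decomposition. Choose $n_1<n_2<\cdots$ with $\n{(s_j)_{j>n_m}}_{2p}\le4^{-m}\varepsilon$. Put $t_j=1$ for $j\le n_1$, and $t_j=2^{-m}$ for $n_m<j\le n_{m+1}$. Then $a=a_1k$, where the operators
\[
k=\sum_jt_j\langle\cdot,e_j\rangle e_j,\qquad a_1=\sum_j(s_j/t_j)\langle\cdot,e_j\rangle f_j
\]
have the required properties. The same construction for $b^*$ gives $b=lb_1$.
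\end{proof}

The second settles the case of a finite-dimensional domain, for an arbitrary codomain.

\begin{lemma}\label{lemma-finite}
If $E$ is finite-dimensional and $T:E\to W$ is linear, then $\nup(T)=\nup(\iota_WT)$.
\end{lemma}

\begin{proof}
The inequality $\ge$ is the ideal property. For the other one, take a factorization $\iota_WT=SM(a,b)R$, normalized so that $\n{S}_{\cb}\le1$. Let $P_n$ be the compression of $\Sch_1$ onto its corner $\Sch_1^n$, which is a complete contraction.

By (F2), the restriction of $S$ to $\Sch_1^n$ is an element of the unit ball of $M_n(W)''$. By Goldstine's theorem and (F2) again, $SP_n$ is a point-weak$^*$ limit of complete contractions $\Sch_1\to W$. Since $SP_n\to S$ pointwise, so is $S$. Let $S_\alpha:\Sch_1\to W$ be a net of complete contractions with $\iota_WS_\alpha\to S$ point-weak$^*$, and put $T_\alpha=S_\alpha M(a,b)R$. Then $T_\alpha e\to Te$ weakly in $W$ for each $e\in E$.

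By (F1), evaluation at a basis of $E$ is an isomorphism of $\Np(E,W)$ onto $W^{\dim E}$. Hence $T_\alpha\to T$ weakly in $\Np(E,W)$, and so
\[
\nup(T)\le\liminf_\alpha\nup(T_\alpha)\le\n{a}_{2p}\n{b}_{2p}\n{R}_{\cb}.
\]
Now take the infimum over all factorizations.
\end{proof}

The third is the only place where a hypothesis on the spaces enters.

\begin{lemma}\label{lemma-range}
Suppose that $V'$ has the CBAP. Then every approximable map $R:V\to Y$ is a limit in $\cb$-norm of finite-rank maps with values in $\overline{R(V)}$.
\end{lemma}

\begin{proof}
Let $A_\lambda:V'\to V'$ be finite-rank maps with $\n{A_\lambda}_{\cb}\le C$ that converge pointwise to the identity. For approximable $R$, put
\[
R_\lambda=R''A_\lambda'\iota_V.
\]
Since $R$ is compact, $R''$ takes its values in $\overline{R(V)}\subseteq Y$. Thus $R_\lambda$ is a finite-rank map into $\overline{R(V)}$. It depends linearly on $R$, and $\n{R_\lambda}_{\cb}\le C\n{R}_{\cb}$.

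If $R=v'\otimes y$, then $R_\lambda=A_\lambda v'\otimes y$, which tends to $R$ in $\cb$-norm. By linearity and the uniform bound, $\n{R_\lambda-R}_{\cb}\to0$ for every approximable $R$.
\end{proof}

We can now prove the main theorem. Since the CMAP implies the CBAP, it contains \cite[Thm. 7.13]{CDG}.

\begin{theorem}\label{thm-main}
Let $1\le p\le\infty$, and let $V,W$ be operator spaces such that $V'$ has the CBAP. If $T\in\CB(V,W)$ and $\iota_WT\in\Np(V,W'')$, then $T\in\Np(V,W)$ and $\nup(T)=\nup(\iota_WT)$.
\end{theorem}

\begin{proof}
Fix $c>\nup(\iota_WT)$. By Lemma \ref{lemma-splitting} we can write
\[
\iota_WT=SM(a_1,b_1)M(k,l)R,\qquad \n{S}_{\cb}\n{a_1}_{2p}\n{b_1}_{2p}\n{R}_{\cb}<c,
\]
with $k,l$ compact contractions. Put
\[
R_0=M(k,l)R:V\to\Sch_{p'},\qquad U=SM(a_1,b_1):\Sch_{p'}\to W''.
\]
By (F3), $R_0$ is approximable and $\nup(U)\n{R_0}_{\cb}<c$.

Let $X=\overline{R_0(V)}$. Since $UR_0=\iota_WT$ and $\iota_W(W)$ is closed, we have $U|_X=\iota_WU_0$ for a completely bounded map $U_0:X\to W$, and $T=U_0R_0$. If $L:V\to X$ has finite-dimensional range $E$, then Lemma \ref{lemma-finite} gives
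\begin{equation}\label{eqn-key}
\nup(U_0L)\le\nup(U_0|_E)\n{L}_{\cb}=\nup(U|_E)\n{L}_{\cb}\le\nup(U)\n{L}_{\cb}.
\end{equation}

By Lemma \ref{lemma-range}, there are finite-rank maps $L_n:V\to X$ with $\n{L_n-R_0}_{\cb}\to0$. Applying \eqref{eqn-key} to $L_n-L_m$ shows that $(U_0L_n)$ is a Cauchy sequence in $\Np(V,W)$. Its limit there must be its limit in $\cb$-norm, which is $T$. Hence $T\in\Np(V,W)$ and, by \eqref{eqn-key},
\[
\nup(T)=\lim_n\nup(U_0L_n)\le\nup(U)\n{R_0}_{\cb}<c.
\]
So $\nup(T)\le\nup(\iota_WT)$, and the reverse inequality is the ideal property.
\end{proof}

\begin{remark}\label{remark-two}
For $p=2$ the theorem holds for all $V$ and $W$. The space $\Sch_2$ is an operator Hilbert space, hence homogeneous (see \cite[Chap. 1]{Pis98} and \cite[Chap. 7]{Pis03}), so the orthogonal projection onto $X$ is a complete contraction. Composing it with finite-rank approximations of $R_0$ gives the maps $L_n$, and Lemma \ref{lemma-range} is not needed. Homogeneity is put to a similar use in \cite{CDGap}.
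\end{remark}

\begin{remark}
For $p=1$ the hypothesis on $V'$ cannot simply be omitted. Take a non-nuclear operator $T$ with nuclear adjoint on a Banach space $X$ \cite{FJ}, and let $V=W=\MIN(X)$. Then $\iota_WT$ is nuclear, so it belongs to $\mathcal N^1_o(V,W'')$ by \textup{(F1)}. However, $\mathcal N^1_o(V,W)$ is the image of $V'\widehat\otimes_{\proj}W$ \cite[Sec. 2]{CDG19}. Since $V'=\MAX(X')$, this is the Banach space projective tensor product of $X'$ and $X$. Thus $T\notin\mathcal N^1_o(V,W)$.
\end{remark}

\section{Operator $p$-compactness in the bidual}\label{sec-compact}

We now deduce the results that are obtained from \eqref{eqn-main} in \cite{CDG}. It is convenient to give an ideal norm the value $\infty$ on maps outside the ideal, and likewise for sets. Each equality below then includes an equivalence.

We begin with adjoints. A map is \emph{completely $p$-nuclear} if it factors by completely bounded maps through $M(a,b):\Sch_\infty\to\Sch_p$ with $a,b\in\Sch_{2p}$. The norm $\nu_p^o$ is the infimum of the same product as for $\nup$.

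\begin{corollary}\label{cor-adjoint}
If $V'$ has the CBAP and $T\in\CB(V,W)$, then $\nup(T)=\nu_p^o(T')$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-main}, it suffices to show that $\nup(\iota_WT)\le\nu_p^o(T')\le\nup(T)$. The adjoint of $M(a,b)$ is $M(a^t,b^t)$, which we split as $M(a_1,b_1)M(k,l)$ by Lemma \ref{lemma-splitting}.

If $T=SM(a,b)R$ is a completely right $p$-nuclear factorization, then
\[
T'=R'M(a_1,b_1)M(k,l)S'.
\]
Here $M(k,l)$ is a complete contraction from $\Sch_1'=\mathcal B(\ell_2)$ to $\Sch_\infty$, so this is a completely $p$-nuclear factorization.

If $T'=SM(a,b)R$ is a completely $p$-nuclear factorization, then
\[
\iota_WT=T''\iota_V=R'M(a_1,b_1)M(k,l)S'\iota_V.
\]
Here $M(k,l)$ is a complete contraction from $\Sch_p'$ to $\Sch_{p'}$, also when $p=1$, so this is a completely right $p$-nuclear factorization. Both inequalities follow by taking infima.
\end{proof}

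Next we recall some definitions from \cite{CDG19,CDG}. A \emph{matrix set} over $W$ is a sequence $\K=(K_n)$ with $K_n\subseteq M_n(W)$. Inclusions and images are taken level by level, and $\B_W$ is the matrix set of closed unit balls. We call $\K$ \emph{completely bounded} if it lies in a multiple of $\B_W$, and \emph{of finite height} if $K_n$ is empty for large $n$.

Each $w$ in Pisier's space $\Sch_p[W]$ defines a completely bounded map $\Theta^w:\Sch_p'\to W$ by $\alpha\mapsto\sum_{i,j}\alpha_{ij}w_{ij}$. Put
\[
\mathfrak m_p^o(\K)=\inf\big\{\n{w}_{\Sch_p[W]}:\K\subseteq\Theta^w(\B_{\Sch_p'})\big\},\qquad \kappa_p^o(T)=\mathfrak m_p^o\big(T(\B_V)\big).
\]
The set $\K$ is \emph{relatively operator $p$-compact} when $\mathfrak m_p^o(\K)<\infty$, and the map $T:V\to W$ is \emph{operator $p$-compact} when $\kappa_p^o(T)<\infty$. We need one more known fact.
\begin{enumerate}[(F1)]
\setcounter{enumi}{3}
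\item If $Z$ is a projective operator space, then $\kappa_p^o(T)=\nup(T)$ for every $T\in\CB(Z,W)$ \cite[Prop. 3.7 and Thm. 3.11]{CDG19}. Every $\ell_1$-sum of spaces $\Sch_1^n$ is projective \cite[Chap. 24]{Pis03}.
\end{enumerate}

Let $\K$ be completely bounded. For $x\in K_n$ write $n_x=n$, and let $\Theta^x:\Sch_1^{n_x}\to W$ be the map $E_{ij}\mapsto x_{ij}$. By (F2) and the universal property of $\ell_1$-sums, these maps assemble into a completely bounded map
\[
u_\K:Z_\K=\ell_1\big(\{\Sch_1^{n_x}\}_{x\in\K}\big)\to W.
\]
The next lemma combines \cite[Thm. 8.6 and Lem. 2.1]{CDG}. We give a direct proof, which avoids matrix convexity.

\begin{lemma}\label{lemma-u}
If $\K$ is completely bounded, then $\mathfrak m_p^o(\K)=\kappa_p^o(u_\K)=\nup(u_\K)$. If it also has finite height, then $Z_\K'$ has the CMAP.
\end{lemma}

\begin{proof}
The matrix $(E_{ij})_{i,j}\in M_{n_x}(\Sch_1^{n_x})$ has norm one by (F2), and $\Theta^x$ sends it to $x$. Hence $\K\subseteq u_\K(\B_{Z_\K})$, and $\mathfrak m_p^o(\K)\le\kappa_p^o(u_\K)$.

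Conversely, suppose that $\K\subseteq\Theta^w(\B_{\Sch_p'})$. Write each $x\in\K$ as $(\Theta^w)_{n_x}(\xi_x)$, with $\xi_x$ in the unit ball of $M_{n_x}(\Sch_p')$. The maps $\Theta^{\xi_x}$ assemble into a complete contraction $R:Z_\K\to\Sch_p'$ with $u_\K=\Theta^wR$. So $u_\K(\B_{Z_\K})\subseteq\Theta^w(\B_{\Sch_p'})$. This proves the first equality, and the second is (F4).

Now suppose that the $n_x$ are bounded. Take $\varepsilon>0$ and $f_1,\dots,f_r$ in $Z_\K'=\ell_\infty(\{M_{n_x}\}_{x\in\K})$. Partition the index set into finitely many pieces on which $n_x$ is constant and every $f_i$ varies by at most $\varepsilon$. Choose a point in each piece, and let $Af$ be constant on each piece, equal to the value of $f$ at the chosen point. Then $A$ is a finite-rank $*$-homomorphism, hence a complete contraction, and $\n{Af_i-f_i}\le\varepsilon$ for all $i$.
\end{proof}

For locally reflexive $W$, the following is in \cite[Thm. 8.8 and Prop. 8.9]{CDG}.

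\begin{corollary}\label{cor-sets}
If $\K$ is a completely bounded matrix set of finite height over any operator space $W$, then
\[
\mathfrak m_p^o(\K)=\mathfrak m_p^o(\iota_W\K)=\kappa_p^o(u_\K)=\nu_p^o(u_\K').
\]
\end{corollary}

\begin{proof}
We have $u_{\iota_W\K}=\iota_Wu_\K$. By Lemma \ref{lemma-u}, Theorem \ref{thm-main} and Corollary \ref{cor-adjoint}, all four quantities equal $\nup(u_\K)$.
\end{proof}

An operator space $V$ is \emph{$N$-maximal} if $\n{\varphi}_{\cb}=\n{\varphi_N}$ for every linear map $\varphi$ from $V$ to an operator space. The last result is \cite[Cor. 7.14]{CDG}, again with no assumption on $W$.

\begin{corollary}\label{cor-maps}
If $V$ is $N$-maximal, $W$ is any operator space and $T\in\CB(V,W)$, then $\kappa_p^o(T)=\kappa_p^o(\iota_WT)$.
\end{corollary}

\begin{proof}
Let $\K$ consist of the unit ball of $M_N(V)$ alone, and put $Q=u_\K:Z_\K\to V$. For $\varphi\in M_m(V')=\CB(V,M_m)$ we have
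\[
\n{\varphi Q}_{\cb}=\sup_{x\in\K}\n{\varphi_N(x)}=\n{\varphi_N}=\n{\varphi}_{\cb}.
\]
Thus $Q'$ is a complete isometry, so $Q$ is a complete metric surjection \cite[Sec. 2.4]{Pis03}. In other words, $Q(\B_{Z_\K})\subseteq\B_V\subseteq(1+\varepsilon)Q(\B_{Z_\K})$ for every $\varepsilon>0$, and composing with $Q$ does not change $\kappa_p^o$. Since $Z_\K'$ has the CMAP by Lemma \ref{lemma-u}, Theorem \ref{thm-main} and (F4) give
\[
\kappa_p^o(T)=\nup(TQ)=\nup(\iota_WTQ)=\kappa_p^o(\iota_WT).\qedhere
\]
\end{proof}

\begin{remark}
Finite height and $N$-maximality serve only to provide the CMAP. By Remark \ref{remark-two}, both can be dropped when $p=2$, taking $\K=\B_V$ in the last proof. For $p\neq2$ we do not know whether they are needed.
\end{remark}

\end{document}
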